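\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\Seg}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A short proof of the excursion decomposition]{A short proof of the excursion decomposition\\ of the 2D continuum GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aru, Lupu and Sep\'ulveda proved that the 2D continuum Gaussian free field is, in a unique way, a Markovian sum of signed measures with disjoint connected supports. We give a simpler proof. Existence comes from regrouping one orthogonal series indexed by the nested CLE$_4$. Uniqueness comes from the fact that the sign of a cluster can be read on any segment crossing it, while an exploration with zero boundary values cannot know the sign of a cluster that it has not exhausted. We use neither level line explorations nor the theory of two-valued and first passage sets.
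\end{abstract}

\maketitle

\section{Introduction}

The 2D continuum Gaussian free field (GFF) has no pointwise values and is not a signed measure. Aru, Lupu and Sep\'ulveda \cite{ALS} showed that it nevertheless splits into positive and negative excursions, as Brownian motion does, and that a Markov property singles out this splitting. The purpose of this note is to give a simpler proof of their theorem.

Throughout, $D\subset\C$ is a bounded simply connected domain and $\Phi$ is a zero boundary GFF in $D$. The Green's function is normalised by $G_D(z,w)\sim\frac1{2\pi}\log|z-w|^{-1}$, and $2\lambda=\sqrt{\pi/2}$.

\begin{thm}[Excursion decomposition, {\cite[Theorem 1]{ALS}}]\label{thm:main}
There are signs $(\sigma_k)_{k\ge1}$ and positive measures $(\nu_k)_{k\geq1}$ on $D$, whose supports $(C_k)_{k\ge1}$ have positive diameters and are listed by decreasing diameter, with the following properties.
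\begin{enumerate}
\item Almost surely, $\sum_{k\le N}\sigma_k\nu_k\to\Phi$ in $H^{-1-\eps}(D)$ for every $\eps>0$.
\item Let $\gamma\subset\overline D$ be a smooth simple path started on $\partial D$, and let $\gamma^{exc}$ be the closure of the union of the $C_k$ that meet it. The series
\[\Phi_{\gamma^{exc}}=\sum_{k:\,C_k\cap\gamma\ne\emptyset}\sigma_k\nu_k\]
converges in the same sense. Given $\gamma^{exc}$, the field $\Phi^{\gamma^{exc}}=\Phi-\Phi_{\gamma^{exc}}$ is a zero boundary GFF in $D\setminus\gamma^{exc}$, independent of $\Phi_{\gamma^{exc}}$.
\item The clusters $C_k$ are connected and pairwise disjoint. They are locally finite: for each $\eps>0$, finitely many have diameter above $\eps$.
\end{enumerate}
The collection $\{(C_k,\sigma_k,\nu_k)\}$ is almost surely unique. Moreover, it is a measurable function of $\Phi$, and given $(C_k,\nu_k)_{k\ge 1}$ the signs are i.i.d.\ and uniform.
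\end{thm}

Some remarks on the statement and on earlier work are in order.
\begin{enumerate}[i.]
\item For uniqueness, only (1)--(3) are assumed. A competing decomposition may use extra randomness, nothing is known about its signs, and (2) is assumed for one deterministic path at a time.

\item Positivity of the diameters is implicit in \cite{ALS}, where the diameters fix the order of summation. It only excludes the case where all but finitely many $C_k$ are points, and it cannot be dropped. Indeed, approximate $\Phi$ rapidly by finite combinations of Dirac masses, cut each increment into many equal parts, and move each atom by a tiny random amount. This writes $\Phi$ as a series of Dirac masses that any given path almost surely avoids, so (1)--(3) hold trivially.

\item To our knowledge, \cite{ALS} contains the only earlier proof of uniqueness. It builds a special exploration with stopping times, studies how level lines can touch its prime ends, and then uses the uniqueness theorems for two-valued sets \cite{ASW} and first passage sets \cite{FPS}, together with a bound on the Minkowski dimension of CLE$_4$. None of these is needed here. Our inputs, which are also inputs of \cite{ALS}, are the general facts on local sets from \cite{SS}, basic properties of CLE$_4$, and its coupling with the GFF.

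\item The clusters we construct are those of \cite{ALS}. Their description by a branching random walk on the nested CLE$_4$ is given in a remark there, and goes back to \cite{Ai,APS}. We take it as the definition. Rearranging such series by orthogonality also appears in \cite{AS}, where the observation is credited to O.~Zeitouni. Another proof of existence, through the Brownian loop soup, is in \cite{JLQ}.

\item We keep the plan of \cite{ALS} for uniqueness: first show that each constructed cluster lies in a cluster of the competitor, then use the independence of the signs to show that nothing has been added. The arguments for both steps are different. The main tool is Lemma \ref{lem:union}, which says that zero boundary values survive taking unions of local sets. The boundary values of a union are described in \cite{SS} away from the points where the two sets meet. The difficulty at those points is discussed in \cite{ASW}, which treats thin local sets of bounded type. Comparing moments of the field outside two local sets, as we do twice below, is a technique of \cite{ASW,FPS}.
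\end{enumerate}

Section \ref{s:prelim} states the results that we import. Section \ref{s:exist} proves existence and Section \ref{s:unique} proves uniqueness.

\section{Definitions and preliminaries}\label{s:prelim}

For a bounded open set $O$, we extend $G_O$ by zero outside $O\times O$ and call $G_O(\rho,\rho)=\iint G_O\,d\rho\,d\rho$ the energy of $\rho$. A GFF in $O$ always has zero boundary values and is extended by zero. If a measure $\rho$ has compact support in $D$ and finite energy, its mollifications $\rho_\eps$ converge to it in energy, and $(\Phi,\rho)$ is the $L^2$ limit of $(\Phi,\rho_\eps)$. If moreover $\rho$ is carried by a segment $\gamma$, then $G_{D\setminus\gamma}(\rho_\eps,\rho_\eps)\to0$.

Let $O$ be simply connected and let $\psi$ map the unit disc conformally onto $O$, with $\psi(0)=w$. Koebe's theorems give $|\psi(\zeta)-w|\le16\,d(w,\partial O)|\zeta|$ for $|\zeta|\le1/2$. Hence
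\begin{equation}\label{eq:koebe}
G_O(w,y)\le\frac1{2\pi}\log\Big(2+\frac{16\,d(w,\partial O)}{|y-w|}\Big).
\end{equation}

\begin{lemma}\label{lem:energy}
Let $O$ be bounded and simply connected, and let $\gamma$ be a segment meeting both $O$ and $\partial O$. Then there are probability measures with compact support in $\gamma\cap O$ and arbitrarily small energy in $O$. They can be taken from a countable family depending only on $\gamma$.
\end{lemma}

\begin{proof}
For $z\in\gamma\cap O$ and $d=d(z,\partial O)$, let $\rho^z$ be uniform on a subsegment of $\gamma\cap B(z,d/2)$ with rational parameters and length at least $d/4$. By \eqref{eq:koebe}, its energy is at most an absolute constant $c$. For fixed $z$, we have $\iint G_O\,d\rho^z d\rho^{z'}\to0$ as $z'\to\partial O$. So we can pick $n$ such measures with mutual energies below $1/n$, and their average has energy at most $(c+1)/n$.
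\end{proof}

\begin{defn}[Local sets]
A random closed set $A\subset\overline D$ is \emph{local} if $\Phi=\Phi_A+\Phi^A$, where $\Phi_A$ is harmonic in $D\setminus A$ and, given $\F_A=\sigma(A,\Phi_A)$, the field $\Phi^A$ is a GFF in $D\setminus A$. We always add $\partial D$ to a local set. We call $A$ \emph{neutral} if it is connected and $\Phi_A$ vanishes in $D\setminus A$.
\end{defn}

\begin{lemma}[{\cite[Lemmas 3.9 and 3.10]{SS}}]\label{lem:SS}
Let $A$ and $B$ be local sets of $\Phi$.
\begin{enumerate}
\item $\Phi_A$ is almost surely determined by $(\Phi,A)$.
\item Let $Q\subset D$ be a deterministic compact set. If $Z$ is bounded and $\F_B$-measurable, then $\E[Z\1_{B\cap Q=\emptyset}\mid\Phi]$ is a function of the restriction of $\Phi$ to $D\setminus Q$.
\item If $A$ and $B$ are conditionally independent given $\Phi$, then $A\cup B$ is local, and $\Phi^{A\cup B}$ is still a GFF in $D\setminus(A\cup B)$ given $\F_{A,B}=\F_A\vee\F_B\vee\F_{A\cup B}$.
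\end{enumerate}
\end{lemma}

In the setting of (3), choose smooth functions $0\le\chi_n\le1$, determined by $A$, which equal $1$ near $A$ and tend pointwise to $\1_A$. For $f\in C_c^\infty(D)$, the energy of $f\chi_n$ in $D\setminus A$ tends to $0$ boundedly. Therefore
\begin{equation}\label{eq:cutoff}
(\Phi_{A\cup B}-\Phi_A,f\chi_n)=\E\big[(\Phi^A,f\chi_n)\mid\F_{A,B}\big]\longrightarrow0\quad\text{in }L^2.
\end{equation}

\subsection{The nested \texorpdfstring{CLE$_4$}{CLE4} and its coupling with the GFF}

Write $O_\ell$ for the open interior of a simple loop $\ell$. The nested CLE$_4$ in $D$, denoted by $\Gamma$, is obtained by sampling a CLE$_4$ in $D$, then an independent one inside each loop, and so on. The loops sampled in $O_\ell$ at the next step are the \emph{children} of $\ell$. Call a closed set $K\subset\overline D$ \emph{anchored} if $K\cup\partial D$ is connected.

\begin{thm}[\cite{SW,APP}]\label{thm:CLE}
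\leavevmode
\begin{enumerate}
\item The loops of a CLE$_4$ in $D$ are simple, the sets $\overline{O_\ell}$ are disjoint subsets of $D$, and any given point is almost surely surrounded by a loop.
\item Almost surely, $\Gamma$ is locally finite.
\item Let $K$ be anchored. Given the loops of a CLE$_4$ that meet $K$, the other loops form independent CLE$_4$'s in the components of
$D^*=D\setminus\big(K\cup\bigcup_{\ell\cap K\neq\emptyset}\overline{O_\ell}\big)$.
\end{enumerate}
\end{thm}

Item (3) is the restriction property of \cite[Section 2.1]{SW}, applied to each component of $D\setminus K$. In the disc, (2) is \cite{SW} together with \cite[Lemma 2.1]{APP}, and it passes to Jordan domains by uniform continuity of the conformal map. For a rougher $D$, only the first generation remains to be checked. There it follows from the loop soup construction, because the number of disjoint chains of Brownian loops crossing an annulus has an exponential tail \cite[Section 9]{SW}; see also \cite{BW}.

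Given $\Gamma$, let $(\xi_\ell)_{\ell\in\Gamma}$ be i.i.d.\ uniform signs. The \emph{height} $H_\ell$ is $2\lambda$ times the sum of the signs of $\ell$ and of the loops surrounding it. The domain $D$ counts as the parent of the first generation and has height $0$.

\begin{thm}[Miller--Sheffield; see {\cite[Sections 1.2 and 4]{ASW}}]\label{thm:MS}
The sum of $2\lambda\xi_\ell\1_{O_\ell}$ over the first $n$ generations converges as $n\to\infty$, in $L^2$ against each test function, to a GFF $\Phi$ in $D$.
\end{thm}

In particular, given the signed loops up to the generation of $\ell$, the restriction of $\Phi$ to $O_\ell$ is $H_\ell$ plus a GFF in $O_\ell$.

\section{Existence of the excursion decomposition}\label{s:exist}

Let $(\Gamma,\xi,\Phi)$ be as in Theorem \ref{thm:MS}. Call a loop a \emph{root} if its parent has height $0$. The \emph{excursion} $e(r)$ of a root $r$ consists of $r$ and its descendants, where each line of descent is stopped at its first loop of height $0$. These last loops belong to $e(r)$ and are called its \emph{holes}. The other loops of $e(r)$ are called \emph{live}. The excursions partition $\Gamma$. Set
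\begin{equation}\label{eq:def}
\sigma_r=\xi_r,\qquad C_r=\overline{O_r}\setminus\bigcup_{\ell\text{ hole of }e(r)}O_\ell,\qquad \nu_r=2\lambda\,\xi_r\sum_{\ell\in e(r)}\xi_\ell\1_{O_\ell}.
\end{equation}
List the roots by decreasing diameter and write $O_k,C_k,\sigma_k,\nu_k$ for the objects attached to the $k$-th one. Let $\G$ be generated by $\Gamma$ and $(|H_\ell|)_{\ell\in\Gamma}$. Let $\J$ be the set of Jordan domains with closure in $D$, with the $\sigma$-field generated by the sets $\{O:z\in\overline O\}$.

\begin{prop}\label{prop:exist}
The sequence $(C_k,\sigma_k,\nu_k)$ satisfies \textup{(1)--(3)} of Theorem \ref{thm:main}. Furthermore:
\begin{enumerate}[\rm(a)]
\item $(C_k,\nu_k)_{k\ge1}$ is $\G$-measurable, and given $\G$ the signs $\sigma_k$ are i.i.d.\ and uniform.
\item For measurable $\cS\subset\J$, the series $\Phi_\cS=\sum_{k:\,O_k\in\cS}\sigma_k\nu_k$ converges in $H^{-1}(D)$, almost surely and in $L^2$, and $\E[(\Phi_\cS,f)^2]=\E\sum_{k:\,O_k\in\cS}(\nu_k,f)^2$ for $f\in C_c^\infty(D)$.
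\item Property \textup{(2)} holds with any anchored set $K$ in place of $\gamma$, and $K^{exc}$ is neutral.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Convergence.} Write $\|\cdot\|$ for the norm of $H^{-1}(D)$. By Theorem \ref{thm:MS} and orthogonality, $4\lambda^2\,\E\sum_\ell(\1_{O_\ell},f)^2=G_D(f,f)$. Summing over an orthonormal basis of $H_0^1(D)$, or letting $f\uparrow1$, we get
\begin{equation}\label{eq:L2}
4\lambda^2\,\E\sum_{\ell}\|\1_{O_\ell}\|^2=\E\|\Phi\|^2<\infty,\qquad\E\sum_\ell|O_\ell|^2<\infty.
\end{equation}
List the loops by decreasing diameter, so that ancestors come first. Call $P\subset\Gamma$ \emph{predictable} if whether $\ell\in P$ is determined by $\Gamma$ and the signs of the loops preceding $\ell$. In that case
\[\Phi[P]=2\lambda\sum_{\ell\in P}\xi_\ell\1_{O_\ell}\]
is the limit of an $L^2$-bounded martingale in $H^{-1}(D)$, and $\E\|\Phi[P]\|^2=4\lambda^2\,\E\sum_{\ell\in P}\|\1_{O_\ell}\|^2$. Thus $P\mapsto\Phi[P]$ is countably additive in $L^2$, and $\Phi[\Gamma]=\Phi$.

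The excursion rooted at the $i$-th loop (empty if that loop is not a root) is predictable. So the series for $\nu_r$ converges, and $\E\sum_k\|\nu_k\|^2=\E\|\Phi\|^2$. At each point of $O_r$, a partial sum for $\nu_r$ is $0$ or equals $|H_\ell|$ for some $\ell\in e(r)$, and inside a hole it is eventually $0$. Hence $\nu_r$ is a $\G$-measurable positive measure carried by $C_r$.

The heights form a branching simple random walk. It can be sampled by first sampling its absolute value and then tossing a fair coin for each excursion, which proves (a). Given $\G$, the series $\Phi_\cS$ is thus a Rademacher series with square-summable coefficients, which proves (b). By countable additivity, $\Phi_\cS=\Phi[P]$, where $P$ is the union of the excursions $e(r)$ with $O_r\in\cS$. Taking $\cS=\J$ gives (1).

\emph{The clusters.} The set $C_r$ is a decreasing intersection of connected compact sets, so it is connected. It has the same diameter as $r$, which gives local finiteness. Two roots either have disjoint closed interiors, or one lies in a hole of the other's excursion. This gives (3).

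We check that $\supp\nu_r=C_r$. Let $\ell$ be a live loop of $e(r)$ and $V$ a disc meeting it. By Lemma \ref{lem:energy} and mollification, there is $f\ge0$ in $C_c^\infty(V\cap O_\ell)$ with integral $1$ and arbitrarily small energy in $O_\ell$. Given the signed loops up to the generation of $\ell$, the variable $(\nu_r,f)$ has mean $|H_\ell|\ge2\lambda$ and variance at most $G_{O_\ell}(f,f)$. By Chebyshev's inequality, $\nu_r(V)>0$ almost surely. So all live loops lie in $\supp\nu_r$.

Now suppose that a rational disc $V$ meets $C_r$ but no live loop of $e(r)$. Let $\ell$ be the innermost live loop of $e(r)$ with $V\subset O_\ell$. No child of $\ell$ surrounds $V$. The closed interiors of the children are disjoint and have dense union in $O_\ell$, so $V$ meets infinitely many children. Almost surely one of them has sign $\xi_r$ and is therefore live, a contradiction.

\emph{The Markov property.} Since $K$ is anchored, it meets $C_r$ if and only if it meets $r$, if and only if it meets $\overline{O_r}$. Let $P$ be the union of the excursions whose roots meet $K$. We discover $P$ and its signs one generation at a time. In a discovered loop of non-zero height we reveal all children. In $D$, and in each discovered loop of height $0$, we reveal the children that meet $K$.

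Let $O$ be one of these domains of height $0$. By Theorem \ref{thm:CLE}(3), the undiscovered children of $O$ form independent CLE$_4$'s in the components of $O^*$, and the procedure never looks into $O^*$ again. So, given $P$ and its signs, $\Gamma\setminus P$ consists of independent signed nested CLE$_4$'s in the components of $U=\bigcup_OO^*$. By Theorem \ref{thm:MS}, $\Phi-\Phi[P]=\Phi[\Gamma\setminus P]$ is then a GFF in $U$. The conditioning determines $K^{exc}$ and $\Phi[P]=\Phi_{K^{exc}}$.

It remains to see that $U=D\setminus K^{exc}$. By local finiteness, each $x\in D\setminus K$ lies in a smallest domain $O$ as above. Then either $x\in O^*$, or $x\in C_r$ for a child $r$ of $O$ that meets $K$. Hence
\[D\setminus U=(K\cap D)\cup\bigcup_{k:\,C_k\cap K\neq\emptyset}C_k.\]
By recurrence of the simple random walk, a given point of $K\cap D$ is almost surely surrounded by arbitrarily small roots, and they all meet $K$. Applying this to a countable dense subset gives $K\cap D\subset K^{exc}$. So $D\setminus U=D\cap K^{exc}$, and $K^{exc}\cup\partial D$ is connected. This proves (2) and (c).
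\end{proof}

\section{Uniqueness of the excursion decomposition}\label{s:unique}

Let $(\hat C_j,\hat\sigma_j,\hat\nu_j)_{j\ge1}$ be any decomposition of $\Phi$ satisfying (1)--(3). Enlarging the probability space, we sample $(\Gamma,\xi)$ from its conditional law given $\Phi$, conditionally independently of this decomposition. We keep the notation of Section \ref{s:exist}.

Let $\Seg$ be the countable family of horizontal and vertical segments that run from a rational point of $D$ up to their first point on $\partial D$. For $\gamma\in\Seg$ we write
\[A=\gamma^{exc},\qquad B=\hat\gamma^{exc}\]
for the local sets given by the two decompositions. Clusters that meet $\gamma$ and a compact subset of $D\setminus\gamma$ are finite in number. So in $D\setminus\gamma$, the set $B$ is a locally finite union of clusters, and $\Phi_B$ is the corresponding signed measure. The same holds for $A$.

The proof consists of four propositions, each holding almost surely for all $\gamma\in\Seg$. The first says that the competitor leaves no gap along $\gamma$.

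\begin{prop}\label{prop:cover}
We have $\gamma\subset B$. In particular, $B$ is neutral.
\end{prop}

The second is the heart of the matter.

\begin{prop}\label{prop:min}
If $\gamma$ meets $O_k$, then $C_k\subset B$.
\end{prop}

From it we deduce that each constructed excursion is part of an excursion of the competitor.

\begin{prop}\label{prop:sub}
Each $C_k$ is contained in some $\hat C_j$, and then $\sigma_k\nu_k=\1_{C_k}\hat\sigma_j\hat\nu_j$.
\end{prop}

The last one bounds the number of such parts.

\begin{prop}\label{prop:finite}
Let $V$ be a rational disc with $\overline V\subset D\setminus\gamma$. On the event that $\Phi_B$ has constant sign in $V$, it coincides in $V$ with a finite sum of terms $\sigma_k\nu_k$.
\end{prop}

\subsection{Two lemmas on local sets}

In this subsection $A$ and $B$ are general local sets.

\begin{lemma}\label{lem:union}
Let $A$ and $B$ be neutral and conditionally independent given $\Phi$. Then $A\cup B$ is neutral. Moreover, for $f\in C_c^\infty(D)$,
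\[\E\big[(\Phi^A,f)\mid\F_B\big]=0\quad\text{on the event }\{B\cap\supp f=\emptyset\}.\]
\end{lemma}

\begin{proof}
Let $O=D\setminus(A\cup B)$ and let $h$ be the harmonic function $\Phi_{A\cup B}|_O$. Fix $z\in D$ and an independent Brownian motion $W$ started at $z$. Let $\tau_A$ be its hitting time of $A$, and let $\tau_A^\eps$ be the first time it is within distance $\eps$ of $A$. Define $\tau_B$ and $\tau_B^\eps$ in the same way. Put $w=W(\tau_A^\eps)$ and $E=\{0<\tau_A^\eps\le\tau_B^\eps\}$. We claim that
\begin{equation}\label{eq:claim}
\E\big[|h(w)|\1_E\big]\to0\quad\text{as }\eps\to0.
\end{equation}

Let $\rho$ be a smooth radial probability density on $B(w,\eps/2)$, or $\rho=0$ if $\tau_A^\eps=0$. It depends only on $A$ and $W$. Set
\[X=(\Phi_{A\cup B}-\Phi_A,\rho),\qquad T=G_{D\setminus A}(\rho,\rho)-G_O(\rho,\rho).\]
Given $\F_A$ and $W$, the variable $(\Phi^A,\rho)$ is a centred Gaussian of variance $G_{D\setminus A}(\rho,\rho)$. Given $\F_{A,B}$ and $W$, it is a Gaussian of mean $X$ and variance $G_O(\rho,\rho)$. Computing $\E\exp\big(\theta(\Phi^A,\rho)-\frac{\theta^2}2G_{D\setminus A}(\rho,\rho)\big)$ in these two ways gives $\E\,e^{\theta X-\theta^2T/2}=1$ for all real $\theta$. Since $u\le e^u$, it follows that for $\theta>0$,
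\begin{equation}\label{eq:XT}
\E\big[|X|\1_E\big]\le\frac\theta2\,\E[T\1_E]+\frac2\theta.
\end{equation}
On $E$ we have $d(w,A)=\eps$ and $B(w,\eps)\subset O$. By the mean value property and the neutrality of $A$, we get $X=h(w)$ and
\[T=\mathbf E_w\big[G_{D\setminus A}(w,W(\tau_B))\1_{\tau_B<\tau_A}\big]\le\mathbf P_w(\tau_B<\tau_A).\]
Here $\mathbf P_w$ is the law of Brownian motion from $w$ with $A$ and $B$ fixed. The inequality follows from \eqref{eq:koebe}, because the components of $D\setminus A$ are simply connected and $|W(\tau_B)-w|\ge\eps$. By the strong Markov property of $W$,
\[\E[T\1_E]\le\P(\tau_A^\eps\le\tau_B<\tau_A),\]
which tends to $0$ since $\tau_A^\eps\uparrow\tau_A$. Letting $\eps\to0$ and then $\theta\to\infty$ in \eqref{eq:XT} proves \eqref{eq:claim}.

The same holds with $A$ and $B$ exchanged. When $d(z,A\cup B)>\eps$, the value $h(z)$ is the average over $W$ of $h(W(\tau_A^\eps\wedge\tau_B^\eps))$. Hence $\E[|h(z)|\1_{d(z,A\cup B)>\eps}]\to0$. As $z$ was arbitrary, $h=0$.

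Finally, $\Phi_{A\cup B}-\Phi_A$ vanishes in $O$. If $B\cap\supp f=\emptyset$, then $f(1-\chi_n)$ has compact support in $O$, so the left side of \eqref{eq:cutoff} equals $(\Phi_{A\cup B}-\Phi_A,f)$ for every $n$. On that event, $\E[(\Phi^A,f)\mid\F_{A,B}]=(\Phi_{A\cup B}-\Phi_A,f)$ is therefore $0$.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $B$ be a local set that is conditionally independent of $(\Gamma,\xi)$ given $\Phi$. Then
\[\E\big[\sigma_k\mid\G,(\sigma_i)_{i\ne k},\F_B\big]=0\quad\text{on the event }\{C_k\cap B=\emptyset\}.\]
\end{lemma}

\begin{proof}
Let $Q\subset D$ be a finite union of closed dyadic squares. Let $Y$ be bounded and measurable with respect to $\G$ and $(\sigma_i)_{i\ne k}$, and let $Z$ be bounded and $\F_B$-measurable. By conditional independence and Lemma \ref{lem:SS}(2), there is a function $\zeta$ such that
\[\E\big[\sigma_kY\1_{C_k\subset Q}\,Z\1_{B\cap Q=\emptyset}\big]=\E\big[\sigma_kY\1_{C_k\subset Q}\,\zeta(\Phi|_{D\setminus Q})\big].\]
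When $C_k\subset Q$, flipping $\sigma_k$ does not change $\Phi|_{D\setminus Q}$, so the right side is $0$. The countably many events $\{C_k\subset Q,\ B\cap Q=\emptyset\}$ cover $\{C_k\cap B=\emptyset\}$.
\end{proof}

\subsection{Proofs of the propositions}

We return to $A=\gamma^{exc}$ and $B=\hat\gamma^{exc}$.

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Fix a closed subsegment $I\subset\gamma$ containing neither endpoint of $\gamma$, and let $\rho$ be the uniform probability measure on $I$. Fix a smooth simple path $\gamma'$ that extends $\gamma$ beyond its endpoint in $D$, and let $B'\supset B$ be the corresponding local set of the competitor.

By local finiteness, the clusters that meet $\gamma'$ but not $\gamma$ stay at a positive distance from $I$. So $(\Phi^B,\rho_\eps)=(\Phi^{B'},\rho_\eps)$ for all small $\eps$. Both variables are conditionally Gaussian with variance at most $G_D(\rho_\eps,\rho_\eps)$, so they are bounded in $L^4$. Comparing their second moments gives
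\[\E\big[G_{D\setminus B}(\rho_\eps,\rho_\eps)-G_{D\setminus B'}(\rho_\eps,\rho_\eps)\big]\to0.\]
Consider the event that $I$ lies in a disc $V\subset D\setminus B$ in which $B'$ is non-polar. On this event $I\cap B'=\emptyset$, and the non-negative kernel $G_{D\setminus B}-G_{D\setminus B'}$ is continuous and strictly positive near $I\times I$. By Fatou's lemma, the event has probability $0$.

Suppose now that $\gamma\not\subset B$. Then some $I$ with rational parameters lies in a disc $V\subset D\setminus B$. Since $\Phi$ vanishes in no disc, (1) provides a cluster $\hat C_j$ that meets $V$, and this cluster avoids $\gamma$. Being connected and not a point, it is non-polar in $V$ and meets a side of some small rational square in $V\setminus\gamma$. As $D\setminus\gamma$ is connected, we can fix in advance, for each such side, an extension $\gamma'$ containing it. We are thus in one of countably many null events.
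\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Fix $f\ge0$ in $C_c^\infty(D)$ and a disc $V$ meeting $\gamma$. Let $\Omega_f=\{B\cap\supp f=\emptyset\}$ and $\J_V=\{O\in\J:V\subset O\}$. Define two measures on $\J_V\times\Omega_f$, where the second factor carries the $\sigma$-field $\F_B$, by
\[\mu_\pm(\cS\times F)=\E\Big[\1_F\sum_{k:\,O_k\in\cS,\ \sigma_k=\pm1}(\nu_k,f)\Big].\]
They are finite by \eqref{eq:L2} and Proposition \ref{prop:exist}(b), since $(\nu_k,f)\le(\nu_k,f)^2+|O_k|^2/|V|^2$ when $O_k\in\J_V$. We show that they are both equal and mutually singular.

\emph{They are equal.} Fix $F\in\F_B$ with $F\subset\Omega_f$. By Proposition \ref{prop:exist}(b), $m(\cS)=\E[\1_F(\Phi_\cS,f)]$ is a finite signed measure on $\J$. For anchored $K$, let $\cS_K=\{O:\overline O\cap K=\emptyset\}$. Then $\Phi_{\cS_K}=\Phi^{K^{exc}}$. Both $K^{exc}$ and $B$ are neutral, so Lemma \ref{lem:union} gives $m(\cS_K)=0$.

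The sets $\cS_K$ form a $\pi$-system, because $\cS_K\cap\cS_{K'}=\cS_{K\cup K'}$, and $\cS_{\partial D}=\J$. They generate the $\sigma$-field of $\J$, because $z\notin\overline O$ if and only if one of countably many polygonal paths from $z$ to $\partial D$ avoids $\overline O$. Hence $m=0$, and so $\mu_+=\mu_-$.

\emph{They are mutually singular.} Let $\rho$ be a measure from the countable family of Lemma \ref{lem:energy}, with compact support in $\gamma\cap D$. Since $\gamma\subset B$, we have $\E[(\Phi^B,\rho_\eps)^2]\le G_{D\setminus\gamma}(\rho_\eps,\rho_\eps)\to0$. Thus $(\Phi,\rho)=\lim(\Phi_B,\rho_\eps)$ is $\F_B$-measurable. For $O\in\J_V$, let $\rho^{O,n}$ be the first measure of the family with support in $O$ and energy in $O$ at most $2^{-n}$. Then
\[s(O,\omega)=\limsup_{n\to\infty}\,(\Phi,\rho^{O,n})(\omega)\]
is measurable on $\J_V\times\Omega_f$. Inside a root $r$, the field is conditionally $2\lambda\sigma_r$ plus a GFF in $O_r$. By Borel--Cantelli, almost surely $s(O_k,\cdot)=2\lambda\sigma_k$ for all $k$ with $O_k\in\J_V$. So $\mu_\pm$ is carried by $\{s=\pm2\lambda\}$.

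It follows that $\mu_+=\mu_-=0$. That is, almost surely on $\Omega_f$, we have $(\nu_k,f)=0$ whenever $V\subset O_k$. Using countably many $f$ and $V$, we get $\nu_k(D\setminus B)=0$ whenever $\gamma$ meets $O_k$. As $C_k=\supp\nu_k$, this means $C_k\subset B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Take two disjoint segments $\gamma,\gamma'\in\Seg$ that meet $O_k$, for instance one going left and one going right from two rational points of $O_k$ on a horizontal line. By Proposition \ref{prop:min}, $C_k\subset B\cap B'$. Each point of $B\cap B'\cap D$ lies off one of the two segments, hence in a cluster $\hat C_j$, and by disjointness this cluster meets both segments. There are finitely many such clusters and $C_k$ is connected, so $C_k$ lies in a single $\hat C_j$.

This holds for all $k$, so $A\subset B$ for every $\gamma\in\Seg$. Hence $\Phi_{A\cup B}=\Phi_B$ by Lemma \ref{lem:SS}(1). For $f\in C_c^\infty(D\setminus\gamma)$, dominated convergence in \eqref{eq:cutoff} shows that $\1_A\Phi_B=\Phi_A$ as measures on $D\setminus\gamma$. Restricting to $C_k$ gives $\1_{C_k}\hat\sigma_j\hat\nu_j=\sigma_k\nu_k$ off $\gamma$. The same holds off $\gamma'$, and so everywhere.
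\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We treat the event $E=\{\Phi_B\ge0\text{ in }V\}\in\F_B$, the other sign being symmetric. Let $S$ be the set of $k$ such that $C_k$ meets both $V$ and $B$. For $k\in S$, the cluster $\hat C_j\supset C_k$ meets $B$, so it meets $\gamma$. Proposition \ref{prop:sub} then gives $\sigma_k\nu_k=\1_{C_k}\Phi_B$ in $V$. Hence, on $E$,
\begin{equation}\label{eq:plus}
\sigma_k=+1\ \text{ for all }k\in S,\qquad\sum_{k\in S}\nu_k\le\Phi_B\ \text{ in }V.
\end{equation}
By Lemma \ref{lem:flip}, the signs of clusters that avoid $B$ can be averaged out one at a time. Therefore
\[\E\prod_{k\le N}\big(1+\sigma_k\1_{k\in S}\big)=\E\prod_{k\le N}\big(1+\sigma_k\1_{C_k\cap V\ne\emptyset}\big)=1.\]
Letting $N\to\infty$ gives $\E[2^{|S|}\1_E]\le1$, so $S$ is finite on $E$. By the same lemma and Proposition \ref{prop:exist}(b), for $f\ge0$ in $C_c^\infty(V)$,
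\[\E\big[(\Phi_B,f)\1_E\big]=\E\big[(\Phi,f)\1_E\big]=\sum_k\E\big[\sigma_k(\nu_k,f)\1_E\big]=\E\Big[\1_E\sum_{k\in S}(\nu_k,f)\Big].\]
So the inequality in \eqref{eq:plus} is an equality.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\hat C_j\cap D$. The cluster $\hat C_j$ meets the boundary of a small rational square around $x$, so some $\gamma\in\Seg$ meets $\hat C_j$ and avoids $x$. Choose a rational disc $V\ni x$ with $\overline V\subset D\setminus\gamma$ and $B\cap V\subset\hat C_j$. In $V$ we have $\Phi_B=\hat\sigma_j\hat\nu_j$. Applying Proposition \ref{prop:finite} and taking supports, we see that $\hat C_j$ coincides near $x$ with a finite union of the disjoint compact sets $C_k$.

Together with Proposition \ref{prop:sub}, this shows that $\hat C_j$ contains some $C_k$, and that this $C_k$ is open and closed in $\hat C_j$. By connectedness $\hat C_j=C_k$, and Proposition \ref{prop:sub} gives $\hat\sigma_j\hat\nu_j=\sigma_k\nu_k$. Conversely, every $C_k$ lies in some $\hat C_j$ and so equals it. The two decompositions therefore coincide.

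Given two decompositions of the same field, we sample $(\Gamma,\xi)$ conditionally independently of the pair and find that both equal \eqref{eq:def}. In particular, two conditionally independent copies of \eqref{eq:def} agree, so the decomposition is a measurable function of $\Phi$. It can thus be defined on any probability space carrying $\Phi$, and Proposition \ref{prop:exist} gives the remaining assertions.
\end{proof}

\end{document}
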